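\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newenvironment{unnumbered}[1]{\trivlist\item[\hskip\labelsep{\bf #1}]\ignorespaces\it}{\endtrivlist}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Curves with asymptotically many rational points\\ from the iterates of a trinomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the lower bound of Li and Maharaj for Ihara's quantity $A(q^{rs})$, without class field theory and with fewer hypotheses. The curves come from the splitting fields of the iterates of an additive trinomial, and their genus is bounded by one Taylor expansion. The argument also reproves the stronger bound of Bassa, Beelen, Garcia and Stichtenoth.
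\end{abstract}

\section{Introduction}

The notation $F/\F_q$ stands for a function field of one variable whose full constant field is $\F_q$. Its genus is $g(F)$, it has $B_s(F)$ places of degree $s$, and $N(F)=B_1(F)$. The characteristic is always called $p$.

\begin{defin}
Ihara's quantity $A(q)$ is the upper limit of $N(F)/g(F)$ over all $F/\F_q$ as $g(F)\to\infty$.
\end{defin}

One has $A(q)\le\sqrt q-1$ by Drinfeld and Vl\u{a}du\c{t} \cite{vd}, with equality for square $q$ by Ihara \cite{iha}. For nonsquare $q$, Serre \cite{ser} obtained $A(q)\ge c\log q$ from class field towers, and Niederreiter and Xing refined the method for non-prime fields (see \cite{nx}). Li and Maharaj \cite[Theorem 3.3]{lm} went on to prove
\begin{equation}\label{lmbound}
A(q^{rs})\ \ge\ \frac{4Ns}{4g(F)+\left\lfloor\dfrac{3+\lceil 2\sqrt{2N+1}\,\rceil}{r-2}\right\rfloor+\lceil 2\sqrt{2N+1}\,\rceil}.
\end{equation}
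In their theorem $q$ is odd, $r\ge3$ is odd, $s$ is prime to $r$, and the class number ratio $h(F\F_{q^r})/h(F)$ of $F/\F_q$ is odd. The integer $N$ is the largest one such that $N\le B_s(F)$ and $B_r(F)$ exceeds the middle term of the denominator. Their proof builds composita of Kummer extensions inside narrow ray class fields, which are constructed from rank one Drinfeld modules. It then applies the Golod--Shafarevich criterion for an infinite class field tower \cite{sch}.

Later, Bassa, Beelen, Garcia and Stichtenoth \cite{bbgs} proved that
\begin{equation}\label{harm}
A(ab)\ \ge\ 2\left(\frac1{a-1}+\frac1{b-1}\right)^{-1}
\qquad\text{for all powers $a,b>1$ of $p$.}
\end{equation}
The case $a=b$ is Ihara's theorem, and the case $b=a^2$ goes back to \cite{zin,bgs}. Inequality (\ref{harm}) implies (\ref{lmbound}), but quoting it only moves the difficulty into a genus estimate for a wildly ramified tower. In \cite{bbgs} that estimate is made by following different exponents through a pyramid of fields. Gekeler \cite{gek} treats such towers through the theory of Drinfeld modular curves. Shorter arguments, which iterate a lemma on composita of Artin--Schreier extensions, are known over square and cubic fields; see \cite{gs} and the survey \cite{bee}.

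In this paper we prove (\ref{harm}) from scratch in three short lemmas and deduce the following statement, which contains the theorem of Li and Maharaj.

\begin{unnumbered}{Theorem \ref{qodd}.}
Inequality $(\ref{lmbound})$ holds for every odd prime power $q$, every $F/\F_q$, and all integers $r\ge3$, $s\ge1$ and $0\le N\le B_s(F)$.
\end{unnumbered}

Their companion bound in arbitrary characteristic follows in the same way (Theorem \ref{anyp}). The proof of Theorem \ref{qodd} uses the Riemann--Roch theorem, Frobenius automorphisms, Newton polygons and Hensel's lemma. It needs no class field theory, no Golod--Shafarevich inequality, no theory of Drinfeld modules and no higher ramification groups. It gives nothing over prime fields, so the bounds for $A(p)$ in \cite{lm} are not reproved.

Much of the construction is borrowed. Our trinomial defines the Drinfeld module of \cite[Section 4]{bbgs}, the covers given by its torsion points are studied in \cite{gek} (see also \cite{cch}), and Lemma \ref{split} is the usual argument with a supersingular point. Newton polygon computations like Lemma \ref{degree} appear in \cite{ah}. That the torsion of a Drinfeld module has bounded ramification is shown in \cite{mor}, following Pink, by means of Tate uniformization. Our contribution is the direct genus estimate through Lemma \ref{cauchy}, which we have not seen elsewhere. Behind it is the principle of Fontaine \cite{fon} and Abbes--Saito \cite{as} that ramification is measured by the size of a disc over which a cover splits, together with Dwork's Taylor expansion at a generic point \cite{dgs}. No result of these works is used in the proofs.

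\section{Background on places and power series}

\subsection{Rational places}

Standard facts about function fields can be found in \cite{sti}. The following bound is a weak form of one due to Lewittes \cite{lew}.

\begin{lem}\label{few}
For $F/\F_q$ of genus $g$ and $Q=q^s$ we have $sB_s(F)\le Qg+Q+1$.
\end{lem}

\begin{proof}
The field $E=F\F_Q$ has genus $g$ and at least $sB_s(F)$ rational places. Suppose that $P$ is one of them. By Riemann--Roch, some nonconstant $x\in E$ has $P$ as its only pole, of order at most $g+1$. At the other rational places $x$ takes values in $\F_Q$, and it takes each value at most $g+1$ times. Hence $N(E)\le Q(g+1)+1$.
\end{proof}

\subsection{Taylor series}\label{taylor}

Let $L$ be a finite separable extension of $K=\F_\ell(t)$. Apply Hensel's lemma to the minimal polynomial of a primitive element. This extends the substitution $t\mapsto t+z$ on $K$ to a ring homomorphism $\theta:L\to L[[z]]$ with $\theta(f)\equiv f \pmod z$. The coefficient of $z$ is a derivation that kills $\F_\ell$ and sends $t$ to $1$. Therefore
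\[
\theta(f)=f+f'z+\cdots,\qquad\text{where } f'=df/dt .
\]

Given a discrete valuation $v:L^*\to\mathbb{Q}$ and a rational number $\eps>0$, put
\[
w\Big(\sum_i c_iz^i\Big)=\inf_i\,\big(v(c_i)+i\eps\big).
\]
The series with $w>-\infty$ form a ring $R$, on which $w$ is a valuation. This is Gauss's lemma. Indeed, for nonzero $h_1,h_2\in R$ the infima are attained, since $v(L^*)+\mathbb{Z}\eps$ is discrete. If they are first attained at the indices $i$ and $j$, then the coefficient of $z^{i+j}$ in $h_1h_2$ shows that $w(h_1h_2)=w(h_1)+w(h_2)$.

\section{A general lower bound}

Fix powers $a,b>1$ of $p$, and set
\[
\ell=ab,\qquad \alpha=\frac1{a-1},\qquad \beta=\frac1{b-1},\qquad \eps=\alpha+\beta .
\]
Over $K=\F_\ell(t)$ consider the additive polynomial
\[
\phi(X)=X+tX^a-X^{\ell}.
\]
Let $m>1$ be a power of $p$, let $V$ be the set of roots of the $m$-fold iterate $\phi^m$, and let $L=K(V)$. The set $V$ is an additive group stable under $\phi$. The polynomial $\phi^m$ has coefficients in $\F_p[t]$, leading coefficient $\pm1$, and derivative $1$ with respect to $X$. In particular $L/K$ is Galois.

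\subsection{The finite places}

\begin{lem}\label{split}
The extension $L/K$ is unramified outside $t=\infty$. It has an intermediate field $M$, with $[L:M]\le m$, in which the place $t=0$ splits completely.
\end{lem}

\begin{proof}
Let $P$ be a place of $L$ at which $t$ is regular. The elements of $V$ are integral at $P$, and they remain distinct modulo $P$ because $\phi^m$ has derivative $1$. So the inertia group of $P$ fixes $V$ pointwise and is trivial.

Now let $P$ lie over $t=0$, and let $\sigma$ be its Frobenius automorphism. For $x\in V$ we have
\[
\sigma(x)\equiv x^\ell\equiv x-\phi(x)\pmod P .
\]
Both $\sigma(x)$ and $x-\phi(x)$ lie in $V$, so they are equal. Thus $\sigma$ acts on $V$ as $1-\phi$ and does not depend on $P$. Its fixed field $M$ is then the decomposition field of every place over $t=0$, so $t=0$ splits completely in $M$. Finally, $m$ is a power of $p$, so $\sigma^m=(1-\phi)^m=1-\phi^m=1$ on $V$.
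\end{proof}

\subsection{The infinite place}

In this subsection $v$ is the valuation of any place of $L$ over $t=\infty$, scaled so that $v(t)=-1$.

\begin{lem}\label{degree}
We have $[L:K]>a^{m-2}$.
\end{lem}

\begin{proof}
The Newton polygon of $\phi$ gives a root $x_1$ with $v(x_1)=-1/(\ell-a)$, a number in $[-\frac12,0)$. Whenever $-1<v(x)<\alpha$, the Newton polygon of $\phi(X)-x$ has vertices $(0,v(x))$, $(a,-1)$, $(\ell,0)$. This polynomial then has a root of valuation $(1+v(x))/a$, which lies in $(0,\alpha)$. We can therefore choose $x_2,\dots,x_m\in V$ with
\[
\phi(x_{i+1})=x_i,\qquad v(x_{i+1})=\big(1+v(x_i)\big)/a .
\]
The difference $v(x_2)-v(x_1)$ lies in $(0,1)$, and each step divides it by $a$. Hence $0<v(x_m/x_{m-1})<a^{2-m}$, and the ramification index of $v$ over $K$ exceeds $a^{m-2}$.
\end{proof}

The next lemma is an analogue of Cauchy's estimate for a derivative. Its constant does not depend on $m$.

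\begin{lem}\label{cauchy}
Every $f\in L^*$ satisfies $v(f')\ge v(f)-\eps$.
\end{lem}

\begin{proof}
Take $\theta$, $w$ and $R$ as in Section \ref{taylor}. It suffices to show that $\theta(L)\subseteq R$. For then $w(\theta(f))+w(\theta(1/f))=0$, while the constant terms give $w(\theta(f))\le v(f)$ and $w(\theta(1/f))\le -v(f)$. This forces $w(\theta(f))=v(f)$, and the coefficient of $z$ gives $v(f')+\eps\ge v(f)$.

As a ring, $L$ is generated by $K$ and $V$. For nonzero $h\in\F_\ell[t]$, no coefficient of $h(t+z)$ has larger degree in $t$ than $h$. So $\theta(h)=h\cdot(1-u)$ with $u\in zK[z]$ and $w(u)\ge0$. Hence $\theta(h)$ and $\theta(1/h)=h^{-1}\sum_i u^i$ lie in $R$, and $\theta(K)\subseteq R$.

Next let $x\in V$. We have
\begin{equation}\label{size}
v(x^a)\ge-\beta .
\end{equation}
Otherwise $(\ell-a)v(x)<-1$, so $v(\phi(x))=\ell\,v(x)<v(x)$. The same would happen at each further iterate, contradicting $\phi^m(x)=0$.

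We claim that $y=\theta(x)-x$ satisfies $w(y)\ge\alpha$. This is clear for $x=0$. By induction on the number of iterations of $\phi$ that send $x$ to $0$, we may assume that $\eta=\theta(\phi(x))-\phi(x)$ satisfies $w(\eta)\ge\alpha$. Applying $\theta$ to $\phi(x)=x+tx^a-x^\ell$ gives
\begin{equation}\label{fix}
y=\eta-zx^a-(t+z)y^a+y^\ell .
\end{equation}
Let $y_n$ be the sum of the terms of $y$ of degree less than $n$, so that $y_1=0$. Suppose that $w(y_n)\ge\alpha$. Modulo $z^{n+1}$ we may replace $y$ by $y_n$ on the right of (\ref{fix}). By (\ref{size}), the four terms there then have $w$ at least
\[
\alpha,\qquad \eps-\beta=\alpha,\qquad a\alpha-1=\alpha,\qquad \ell\alpha\ge\alpha,
\]
respectively. Thus $w(y_{n+1})\ge\alpha$. The claim follows, and so $\theta(V)\subseteq R$.
\end{proof}

\subsection{Rational places and genus}

\begin{thm}\label{general}
Inequality $(\ref{harm})$ holds, that is, $A(\ell)\ge2/\eps$.
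\end{thm}

\begin{proof}
Let $M$ be as in Lemma \ref{split} and put $d=[M:K]$. There are $d$ places of $M$ over $t=0$, each with residue field $\F_\ell$. So $\F_\ell$ is the full constant field of $M$, and $N(M)\ge d$.

We bound the genus by the degree of the differential $dt$ on $M$. Away from $t=\infty$ it has no zero or pole, because $M/K$ is unramified there. Let $P$ be a place of $M$ over $t=\infty$, with ramification index $e_P$, prime element $\pi$ and normalized valuation $v_P$. Apply Lemma \ref{cauchy} to $\pi$ at a place of $L$ over $P$. Since $v_P=e_Pv$ on $M$ and $d\pi=\pi'\,dt$, we get
\[
v_P(dt)=-v_P(\pi')\le\eps e_P-1 .
\]
Consequently
\[
2g(M)-2\ \le\ \eps\sum_{P\mid\infty}e_P\deg P\ =\ \eps d .
\]

Let $m$ run through the powers of $p$. By Lemmas \ref{split} and \ref{degree}, $d>a^{m-2}/m\to\infty$. Hence $N(M)\to\infty$, and $g(M)\to\infty$ by Lemma \ref{few}. Finally $N(M)/g(M)\ge d/(1+\eps d/2)$, which tends to $2/\eps$.
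\end{proof}

\begin{cor}\label{powers}
Let $Q$ be a prime power. Then $A(Q^r)\ge Q+1$ for $r\ge4$. Also $A(8)\ge3/2$, and $A(Q^3)\ge Q$ for $Q\ge3$.
\end{cor}

\begin{proof}
For $r\ge4$, the choice $a=Q^2$, $b=Q^{r-2}$ gives $A(Q^r)\ge Q^2-1\ge Q+1$. The choice $a=Q$, $b=Q^2$ gives $A(Q^3)\ge2(Q^2-1)/(Q+2)$. This equals $3/2$ for $Q=2$ and is at least $Q$ for $Q\ge3$.
\end{proof}

\section{Lower bounds for $A(q^{rs})$}

In this section $F/\F_q$ is any function field, $g=g(F)$ and $Q=q^s$. Both theorems are trivial for $N=0$, so their proofs assume $N\ge1$.

\subsection{The bound for $q$ odd}

\begin{thm}\label{qodd}
Let $q$ be odd. Then $(\ref{lmbound})$ holds for all integers $r\ge3$, $s\ge1$ and $0\le N\le B_s(F)$.
\end{thm}

\begin{proof}
Write the denominator in (\ref{lmbound}) as $4g+D$. By Lemma \ref{few}, the right side of (\ref{lmbound}) is at most
\[
\frac{Qg+Q+1}{g+D/4}.
\]
Since $\lceil2\sqrt{2N+1}\,\rceil\ge4$, we always have $D\ge4$, so this fraction is at most $Q+1$. If $r=3$, then $D\ge11$ and the fraction is at most $Q$. As $Q\ge3$, Corollary \ref{powers} gives the result in both cases.
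\end{proof}

\noindent{\em Remark.} The argument above also bypasses a step that seems incomplete in the arXiv version of \cite{lm}. In the notation of the proof given there, $\mathrm{Gal}(K/L)$ is assigned the $2$-rank $n(r-2)+t-1$. For $t>0$ we count $n(r-2)+t-2$, which is one too few for the Golod--Shafarevich criterion when $t_1$ is even and positive.

\subsection{The bound in any characteristic}

The next statement contains \cite[Theorem 3.6]{lm}. The exponent is printed there as $r$; we read it as $rs$, which is the form used in Corollary 3.7 of that paper.

\begin{thm}\label{anyp}
Let $q$ be any power of $p$. For all integers $r\ge3$, $s\ge1$ and $0\le N\le B_s(F)$ we have
\[
A(q^{rs})\ \ge\ \frac{pNs}{pg-p+2(p-1)\big(3+\lceil2\sqrt{pN}\,\rceil\big)} .
\]
\end{thm}

\begin{proof}
Since $\lceil2\sqrt{pN}\,\rceil\ge3$, the denominator is at least $pg+11p-12\ge p(g+5)$. The right side is therefore at most $Ns/(g+5)$, which is at most $Q$ by Lemma \ref{few}. Corollary \ref{powers} now applies unless $q=2$, $s=1$ and $r=3$.

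For this one case we quote Serre's bound $N(F)\le0.83\,g+5.35$, valid for every $F/\F_2$ (see \cite{ser} and \cite[Section 1.6]{nx}). It gives $N/(g+5)<3/2\le A(8)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} A. Abbes and T. Saito, Ramification of local fields with imperfect residue fields, \emph{Amer. J. Math.} 124 (2002), 879--920.

\bibitem{ah} T. Asayama and M. Huang, Ramification of Tate modules for rank $2$ Drinfeld modules, arXiv:2204.13275.

\bibitem{bbgs} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, Towers of function fields over non-prime finite fields, \emph{Mosc. Math. J.} 15 (2015), 1--29; arXiv:1202.5922.

\bibitem{bee} P. Beelen, A survey on recursive towers and Ihara's constant, arXiv:2203.03310.

\bibitem{bgs} J. Bezerra, A. Garcia and H. Stichtenoth, An explicit tower of function fields over cubic finite fields and Zink's lower bound, \emph{J. Reine Angew. Math.} 589 (2005), 159--199.

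\bibitem{cch} R. Chen, Z. Chen and C. Hu, A modular interpretation of BBGS towers, arXiv:1912.02668.

\bibitem{dgs} B. Dwork, G. Gerotto and F. J. Sullivan, \emph{An Introduction to $G$-Functions}, Princeton University Press, 1994.

\bibitem{fon} J.-M. Fontaine, Il n'y a pas de vari\'et\'e ab\'elienne sur $\mathbb{Z}$, \emph{Invent. Math.} 81 (1985), 515--538.

\bibitem{gs} A. Garcia and H. Stichtenoth, Some Artin--Schreier towers are easy, \emph{Mosc. Math. J.} 5 (2005), 767--774.

\bibitem{gek} E.-U. Gekeler, Towers of $\mathrm{GL}(r)$-type of modular curves, \emph{J. Reine Angew. Math.} 754 (2019), 87--141.

\bibitem{iha} Y. Ihara, Some remarks on the number of rational points of algebraic curves over finite fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 28 (1981), 721--724.

\bibitem{lew} J. Lewittes, Places of degree one in function fields over finite fields, \emph{J. Pure Appl. Algebra} 69 (1990), 177--183.

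\bibitem{lm} W.-C. W. Li and H. Maharaj, Coverings of curves with asymptotically many rational points, \emph{J. Number Theory} 96 (2002), 232--256. Numbering and remarks refer to the arXiv version of August 1999.

\bibitem{mor} M. Mornev, Local monodromy of Drinfeld modules, arXiv:2305.17579.

\bibitem{nx} H. Niederreiter and C. Xing, \emph{Rational Points on Curves over Finite Fields: Theory and Applications}, Cambridge University Press, 2001.

\bibitem{sch} R. Schoof, Algebraic curves over $\F_2$ with many rational points, \emph{J. Number Theory} 41 (1992), 6--14.

\bibitem{ser} J.-P. Serre, Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 296 (1983), 397--402.

\bibitem{sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

\bibitem{vd} S. G. Vl\u{a}du\c{t} and V. G. Drinfeld, Number of points of an algebraic curve, \emph{Funct. Anal. Appl.} 17 (1983), 53--54.

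\bibitem{zin} T. Zink, Degeneration of Shimura surfaces and a problem in coding theory, in \emph{Fundamentals of Computation Theory}, Lecture Notes in Comput. Sci. 199, Springer, 1985, 503--511.

\end{thebibliography}

\end{document}
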